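\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ks}{k^{\mathrm{s}}}
\newcommand{\Diag}{\operatorname{Diag}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Minimisation by saturation]
{Minimisation of 2-, 3- and 4-coverings of elliptic curves by saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremona, Fisher and Stoll proved that, for $n=2$, $3$ and $4$, an everywhere
locally soluble $n$-covering of an elliptic curve over a number field of class
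number one has an integral model whose discriminant is the minimal discriminant
of the elliptic curve. We give a short proof that treats all residue
characteristics alike and works directly over a principal ideal domain. The same
argument proves their strong minimisation theorem, without the minimisation
algorithms from which they deduced it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field and $E/K$ an elliptic curve. The elements of the
$n$-Selmer group of $E$ are represented by the \emph{$n$-coverings} $\CC\to E$,
that is, the twists of multiplication by $n$, for which $\CC$ has a point over
every completion of $K$. For $n=2$, $3$ and $4$ such a curve can be written as a
double cover of $\PP^1$, a plane cubic, and an intersection of two quadrics in
$\PP^3$, respectively. These equations have a discriminant, and
\emph{minimisation} is the problem of making it small while keeping the
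coefficients integral. Our purpose is to give a simpler proof of the following
theorem of Cremona, Fisher and Stoll \cite[Theorem 1.1]{CFS}. (Models and their
invariants are defined in Section~\ref{sec:models}.)

\begin{Theorem}\label{thm:global}
Suppose that $K$ has class number one and that $n\in\{2,3,4\}$. Then every
everywhere locally soluble $n$-covering of $E$ has a model of degree $n$, with
coefficients in the ring of integers of $K$, whose discriminant equals that of a
global minimal Weierstrass equation for $E$.
\end{Theorem}

Here is the idea for $n=3,4$. Over the completion at a prime $\pi$ the curve $\CC$
is isomorphic to $E$, so its homogeneous coordinates are polynomials
$\xi_1,\dots,\xi_n$ in the Weierstrass coordinates. We change coordinates until
the $\xi_i$ are linearly independent mod $\pi$, and then make the equations of
$\CC$ linearly independent mod $\pi$. We call these operations \emph{saturation},
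and nothing else is needed. Indeed, the Wronskians of the $\xi_i$ are proportional
to the maximal minors of the Jacobian matrix of the equations, and the constant of
proportionality measures the discriminant. If the discriminant were still too
large, then $\xi$ would reduce into the singular locus of a model with $c_4=0$.
That locus lies in a hyperplane, whereas the reduction of $\xi$ does not.

Section~\ref{sec:models} recalls the classical facts that we need about invariants
and differentials. In Section~\ref{sec:statement} we state a minimisation theorem
over principal ideal domains and compare its proof with earlier ones. We prove it
for $n=3,4$ in Section~\ref{sec:34}, read off the case $n=2$ from the case $n=4$ in
Section~\ref{sec:2}, and deduce Theorem~\ref{thm:global} in
Section~\ref{sec:global}. Section~\ref{sec:example} contains an example.

\section{Genus one models}\label{sec:models}

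In this section $K$ is any field. The models and normalisations are those of
\cite{Fi2} and \cite{CFS}.

\begin{Definition}
A \emph{genus one model of degree $2$} is an equation
\[ y^2+P(x,z)y=Q(x,z) \]
with $P$ and $Q$ binary forms of degrees $2$ and $4$. A \emph{$K$-equivalence}
consists of a substitution $N\in\mathrm{GL}_2(K)$ in $x,z$, a substitution
$y\leftarrow\mu^{-1}y+r(x,z)$ with $\mu\in K^\times$ and $r$ a quadratic form over
$K$, and multiplication of the equation by $\mu^2$. Its \emph{determinant} is
$\mu\det N$.
\end{Definition}

\begin{Definition}
A \emph{genus one model of degree $n=3$ or $4$} is a vector
$\Phi=(F_1,\dots,F_{n-2})$ of forms in $x=(x_1,\dots,x_n)$, namely one cubic if
$n=3$ and two quadrics if $n=4$. A \emph{$K$-equivalence} replaces $\Phi(x)$ by
$M\Phi(Nx)$, where $M\in\mathrm{GL}_{n-2}(K)$ and $N\in\mathrm{GL}_n(K)$. Its
\emph{determinant} is $\det M\det N$.
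\end{Definition}

A model $\Phi$ defines a subscheme $\CC_\Phi$ of $\PP(1,1,2)$, $\PP^2$ or $\PP^3$.
A Weierstrass equation
\begin{equation}\label{eq:W}
W:\quad Y^2+a_1XY+a_3Y-X^3-a_2X^2-a_4X-a_6=0
\end{equation}
gives a model $W_n$ of each degree. For $n=2$ and $3$ we homogenise, using
$(x:z:y)=(X:1:Y)$ and $(x_1:x_2:x_3)=(1:X:Y)$. For $n=4$ we use the coordinates
$(1:X:X^2:Y)$, take $F_1=x_1x_3-x_2^2$, and obtain $F_2$ from \eqref{eq:W} by
writing $x_2x_3$ for $X^3$ and homogenising.

We quote the following from classical invariant theory. A proof in all
characteristics is in \cite[\S4]{Fi2}.

\begin{Theorem}\label{thm:inv}
For $n=2,3,4$ there are polynomials $c_4$, $c_6$, $\Delta$ over $\Z$ in the
coefficients of a model of degree $n$, with these properties over every field.
\begin{enumerate}
\item An equivalence of determinant $d$ multiplies them by $d^4$, $d^6$, $d^{12}$.
\item $\CC_\Phi$ is a smooth curve of genus one if and only if $\Delta(\Phi)\ne0$.
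\item Their values at $W_n$ are the usual invariants $c_4$, $c_6$, $\Delta$ of $W$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:values}
The only explicit values needed in the proof are
\[ c_4(x_1x_2x_3)=1\qquad\text{and}\qquad c_4(x_1x_3,\,x_2x_4)=1. \]
They follow from (i) and (iii) applied to $Y^2+XY-X^3=0$, which has $c_4=1$. The
substitutions $\Diag(t^{-2},1,t)$ and $\Diag(t^{-3},1,t^2,t)$, with the equations
rescaled, give equivalences of determinant $1$ from $W_3$ and $W_4$ to
\[ x_1x_2x_3+t(x_1x_3^2-x_2^3)\quad\text{and}\quad
   \bigl(x_1x_3-tx_2^2,\ x_2x_4+t(x_4^2-x_2x_3)\bigr). \]
Now put $t=0$.
\end{Remark}

We call $\Phi$ \emph{non-singular} if $\Delta(\Phi)\ne0$. Such a model determines a
non-zero regular differential $\omega_\Phi$ on $\CC_\Phi$, just as $W$ determines
$\omega_W=dX/(2Y+a_1X+a_3)$. For $n=2$ it is
\[ \omega_\Phi=\frac{z\,dx-x\,dz}{2y+P(x,z)}. \]
For $n=3,4$ consider the quadratic forms
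\[ J_{ij}=\det\frac{\partial(x_i,x_j,F_1,\dots,F_{n-2})}{\partial(x_1,\dots,x_n)}
   \qquad(1\le i<j\le n). \]
Up to sign they are the maximal minors of the Jacobian matrix of $\Phi$. Regard $x$
as a vector of rational functions on $\CC_\Phi$ giving its embedding. At $x$ the
Jacobian matrix has rank $n-2$, and it annihilates both $x$ (by Euler's identity)
and $dx$. The Pl\"ucker coordinates of its kernel are the $J_{ij}(x)$. Hence there
is a unique differential $\omega_\Phi\neq0$ with
\begin{equation}\label{eq:omega}
x_i\,dx_j-x_j\,dx_i=J_{ij}(x)\,\omega_\Phi\qquad\text{for all }i<j.
\end{equation}
It is unchanged when $x$ is multiplied by a rational function. It is regular because
the $J_{ij}$ have no common zero on $\CC_\Phi$. For each $n=2,3,4$ the chain rule
shows that
\begin{equation}\label{eq:cov}
\text{an equivalence of determinant $d$ replaces $\omega_\Phi$ by
$d^{-1}\omega_\Phi$.}
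\end{equation}
This fact and the next lemma are in \cite[Propositions 5.19 and 5.23]{Fi2}. We
recall the argument.

\begin{Lemma}\label{lem:u}
Let $E$ be an elliptic curve with Weierstrass equation $W$, and let
$\psi:E\to\CC_\Phi$ be an isomorphism of curves. If
$\psi^*\omega_\Phi=u\,\omega_W$ then
\[ c_4(W)=u^4c_4(\Phi),\qquad c_6(W)=u^6c_6(\Phi),\qquad
   \Delta(W)=u^{12}\Delta(\Phi). \]
\end{Lemma}

\begin{proof}
We may work over an algebraically closed field. By Theorem~\ref{thm:inv}(i) and
\eqref{eq:cov}, equivalences do not change the right-hand sides. Nor does composing
$\psi$ with a translation. As multiplication by $n$ on $E$ is surjective, we may
therefore assume that a hyperplane section (for $n=2$, a fibre over $\PP^1$) pulls
back to a divisor linearly equivalent to $n\cdot0_E$. By Riemann--Roch, an
equivalence then turns $\Phi$ into $W_n$ and $\psi$ into the map used to define
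$W_n$. In this case $u=1$, and Theorem~\ref{thm:inv}(iii) applies.
\end{proof}

\section{Minimisation theorems}

\subsection{Statement of results}\label{sec:statement}

Let $R$ be a principal ideal domain with field of fractions $K$. A model is
\emph{integral} if its coefficients lie in $R$. We write $v_\pi$ for the valuation
at a prime element $\pi$.

\begin{Definition}\label{def:unram}
A curve over $K$ has an \emph{unramified point at $\pi$} if it has a point over the
field of fractions of a discrete valuation ring $\OO\supset R$ that has $\pi$ as a
uniformiser, and whose residue field is separable algebraic over $R/\pi R$.
\end{Definition}

A point over $K$, over the completion at $\pi$, or over the strict Henselisation at
$\pi$ is an unramified point.

\begin{Theorem}[Minimisation theorem]\label{thm:min}
Let $\Phi$ be a non-singular model of degree $2$, $3$ or $4$ over $K$, and let $W$
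be an integral Weierstrass equation for the Jacobian $E$ of $\CC_\Phi$. If
$\CC_\Phi$ has an unramified point at every prime of $R$, then $\Phi$ is
$K$-equivalent to an integral model with the same $c_4$, $c_6$ and $\Delta$ as $W$.
\end{Theorem}

When $R$ is a discrete valuation ring and $W$ is minimal, this gives the integral
model of ``level $0$'' whose existence is asserted by the Minimisation Theorem and
the Strong Minimisation Theorem of \cite[Theorems 3.4 and 3.5(i)]{CFS}. It also
contains \cite[Theorems 3.8 and 4.17]{CFS}. We neither use nor reprove the lower
bounds for the discriminant in \cite[Lemma 3.2 and Theorem 3.5(ii)]{CFS}.

\medskip

The case $n=2$ goes back to Birch and Swinnerton-Dyer \cite{BSD}, and was developed
by Liu \cite{Liu} and by Stoll and Cremona \cite{SC}. Womack \cite{Wo} studied
$n=4$, and Fisher \cite{Fi1} treated $n=2,3$ in all residue characteristics.

The shortest earlier proof of Theorem~\ref{thm:global} known to us has two stages.
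The first \cite[\S3.2]{CFS} deals with a curve having a rational point. It moves
between degrees $2$, $3$ and $4$ by projection and unprojection, following the
divisor classes and checking by generic computations that the discriminant is
preserved. The second stage assembles the local models by strong approximation, as
in \cite{Fi1}. Alternatively one can use the minimisation algorithms of
\cite[\S4]{CFS}, which are separate for each degree and need changes in residue
characteristic $2$. Those algorithms are also how \cite{CFS} passes from rational
points to unramified points. Sadek \cite{Sa} gave another proof of
Theorem~\ref{thm:global}, using minimal regular models and their canonical sheaves.
There are extensions to degree $5$ by Fisher \cite{Fi3} and to higher degrees by
Radi\v{c}evi\'c \cite{Ra}.

Several ingredients below come from this literature. The Wronskian description of
the differential appears in \cite[\S2]{Fi2}, and $\omega_\Phi$ is used to measure
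minimality in \cite{Sa}. Lemma~\ref{lem:hyp} is a version of
\cite[Theorem 4.3(i)]{CFS} for $n=3$, and has a counterpart for $n=5$ in
\cite[Theorem 3.1(i)]{Fi3}. In those papers the singular locus dictates the next
step of an algorithm, in which the equations are also saturated. That these
algorithms succeed is deduced from the prior existence of a better model. The new
step here is to saturate a parametrisation of the curve by $E$. Termination is then
evident, and \eqref{eq:omega} bounds the discriminant of the result. So there is no
separate existence theorem to prove, and there are no local models to assemble.

\subsection{Minimisation of 3- and 4-coverings}\label{sec:34}

We keep the hypotheses of Theorem~\ref{thm:min}. The curve $\CC=\CC_\Phi$ is a
torsor under $E$, so a point $T_0$ of $\CC$ over a field $L\supset K$ gives an
$L$-isomorphism
\[ \psi:E\to\CC,\qquad T\mapsto T_0+T. \]
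Any two of these differ by a translation. Hence the differential $\omega$ on $\CC$
with $\psi^*\omega=\omega_W$ is independent of $T_0$. Taking $T_0$ over a separable
closure of $K$ shows that $\omega$ is defined over $K$. As we change $\Phi$ by
$K$-equivalences we continue to identify its curve with $\CC$, and we put
\[ u(\Phi)=\omega_\Phi/\omega\in K^\times. \]
By Lemma~\ref{lem:u}, \emph{it suffices to reach an integral model with
$u(\Phi)=1$.}

Let $n=3$ or $4$. We use two \emph{moves at a prime $\pi$}, in which the $r_i$ are
elements of $R$.
\begin{itemize}
\item[(a)] Take $\pi^{-1}(x_j+\sum_{i<j}r_ix_i)$ as the new $j$th coordinate. In
the equations this is the substitution $x_j\leftarrow\pi x_j-\sum_{i<j}r_ix_i$.
\item[(b)] Replace $F_j$ by $\pi^{-1}(F_j+\sum_{i<j}r_iF_i)$, provided that this
form has coefficients in $R$.
\end{itemize}
Both moves preserve integrality. Their determinants are $\pi$ and $\pi^{-1}$, so by
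\eqref{eq:cov} they do not change the valuation of $u(\Phi)$ at any other prime.

\begin{Proposition}\label{prop:main}
If $\Phi$ is integral, then finitely many moves at $\pi$ give a model with
$v_\pi(u(\Phi))\ge0$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:min} for $n=3,4$]
Scale the equations to make them integral. Apply Proposition~\ref{prop:main} at each
of the finitely many primes in the denominator of $u(\Phi)$. Now $u(\Phi)\in R$, and
multiplying $F_1$ by $u(\Phi)$ gives an integral model with $u=1$.
\end{proof}

The proposition rests on two lemmas of linear algebra. We write $k=R/\pi R$, let
$\ks$ be a separable closure of $k$, and take $\OO$ as in
Definition~\ref{def:unram}. Note that $\pi\OO\cap R=\pi R$.

\begin{Lemma}[Saturation lemma]\label{lem:sat}
Let $f_1,\dots,f_m$ be $\OO$-linearly independent elements of a free $\OO$-module
$V$. After finitely many replacements
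\[ f_j\leftarrow\pi^{-1}\Bigl(f_j+\sum_{i<j}r_if_i\Bigr)\in V\qquad(r_i\in R), \]
their images in $V/\pi V$ are linearly independent over $k$.
\end{Lemma}

\begin{proof}
If the images satisfy a non-trivial relation over $k$, scale it so that its last
non-zero coefficient is $1$, and lift the earlier coefficients to $R$. This gives a
replacement. Each replacement divides the non-zero element
$f_1\wedge\dots\wedge f_m$ of the free module $\bigwedge^mV$ by $\pi$, so the
process stops.
\end{proof}

A \emph{singular vector} of a model over $k$ is an element of $(\ks)^n$ at which all
the $F_i$ and all the $J_{ij}$ vanish.

\begin{Lemma}[Hyperplane lemma]\label{lem:hyp}
Let $\phi$ be a model of degree $n=3$ or $4$ over $k$, with linearly independent
equations and with $c_4(\phi)=0$. Then some non-zero linear form over $k$ vanishes
at every singular vector of $\phi$.
\end{Lemma}

\begin{proof}
The span of the singular vectors is Galois stable, and so is defined over $k$. We
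must show that it is not all of $(\ks)^n$. If it is, then after a change of
coordinates over $\ks$ the standard basis vectors $e_1,\dots,e_n$ are singular.

If $n=3$, this says that no monomial of $\phi$ is divisible by any $x_i^2$. So
$\phi$ is a non-zero multiple of $x_1x_2x_3$.

If $n=4$, then $\phi(e_i)=0$ gives $\phi=\sum_{i<j}b_{ij}x_ix_j$, with vectors
$b_{ij}=b_{ji}\in(\ks)^2$. The Jacobian matrix at $e_i$ has rank at most $1$, and
its columns include the $b_{ij}$ for $j\ne i$. So any two of these vectors that
share an index are dependent. Since the two equations are independent, some two of
the $b_{ij}$ are independent, and after renumbering they are $b_{13}$ and $b_{24}$.
Every other $b_{ij}$ is then a multiple of both, and so is zero. Thus $\phi$ is
equivalent to $(x_1x_3,x_2x_4)$.

In both cases $c_4(\phi)\ne0$ by Remark~\ref{rem:values}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
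Let $L$ be the field of fractions of $\OO$, and let $\psi:E\to\CC$ be the
isomorphism given by a point of $\CC(L)$. The ring
\[ A=\OO[X,Y]/(W) \]
has field of fractions $L(E)$, and is free over $\OO$ on the monomials $X^i$ and
$X^iY$. The derivation $\delta f=df/\omega_W$ maps $A$ to itself, since
\[ \delta X=2Y+a_1X+a_3,\qquad \delta Y=3X^2+2a_2X+a_4-a_1Y. \]
Clearing denominators, write $\psi=(\xi_1:\dots:\xi_n)$ with $\xi_i\in A$. The
$\xi_i$ are linearly independent over $\OO$, because $\CC$ lies in no hyperplane.

Apply Lemma~\ref{lem:sat} to $\xi_1,\dots,\xi_n\in A$, accompanying each replacement
by the corresponding move (a), so that $\xi$ continues to represent $\psi$. Then
apply it to $F_1,\dots,F_{n-2}\in\OO[x_1,\dots,x_n]$. These replacements are moves
(b), and they leave $\xi$ alone. Denoting reduction mod $\pi$ by a bar, we have
arranged that the $\bar\xi_i$ are linearly independent over $k$, and that so are the
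$\bar F_i$.

We claim that $u=u(\Phi)$ now satisfies $v_\pi(u)\ge0$. Suppose instead that
$u^{-1}\in\pi\OO$. Then Lemma~\ref{lem:u} and the pullback of \eqref{eq:omega} by
$\psi$ give
\begin{align*}
c_4(\Phi)&=u^{-4}c_4(W)\in\pi\OO,\\
J_{ij}(\xi)&=u^{-1}(\xi_i\,\delta\xi_j-\xi_j\,\delta\xi_i)\in\pi A.
\end{align*}
By the first line, Lemma~\ref{lem:hyp} applies to $\bar\Phi$. Let $\lambda$ be the
linear form over $k$ that it provides. Fix a $k$-embedding of $\OO/\pi\OO$ in $\ks$.
By the second line and the equation $\Phi(\xi)=0$, the value $\bar\xi(T)$ is a
singular vector of $\bar\Phi$ for every $\ks$-point $T$ of the affine curve
$\bar W=0$. So $\lambda(\bar\xi)$ vanishes at all these points. A Weierstrass curve,
singular or not, is geometrically integral, and its $\ks$-points are therefore
dense. Hence $\lambda(\bar\xi)=0$ in $A/\pi A$. This contradicts the independence of
the $\bar\xi_i$ over $k$.
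\end{proof}

\subsection{Minimisation of 2-coverings}\label{sec:2}

Every transformation used in Section~\ref{sec:34} is triangular: the new $x_j$ is a
linear combination of the old $x_1,\dots,x_j$, and the new $F_j$ is a linear
combination of the old $F_1,\dots,F_j$. This lets us deduce the case $n=2$.

\begin{proof}[Proof of Theorem~\ref{thm:min} for $n=2$]
Put $z=1$ and write $\Phi$ as $y^2+P(x)y=Q(x)$. The map $(1:x:x^2:y)$ identifies
$\PP(1,1,2)$ with the cone $x_1x_3=x_2^2$ in $\PP^3$, on which $\CC$ is cut out by a
quadric. So $\CC$ has a model $\Psi$ of degree $4$ of the shape
\begin{equation}\label{eq:shape}
\begin{aligned}
F_1&=\alpha x_1x_3-g(x_1,x_2),\\
F_2&=\beta x_4^2+\ell(x_1,x_2,x_3)x_4-q(x_1,x_2,x_3),
\end{aligned}
\end{equation}
where $\alpha\beta\ne0$, the form $\ell$ is linear, and $g$ and $q$ are quadratic.
Triangular transformations preserve this shape. By Section~\ref{sec:34} we may
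therefore assume that \eqref{eq:shape} is integral and that $\omega_\Psi=\omega$.
The embedding of $\CC$ is now $(1:s:t:w)$, where $s=ax+b$ and $w=cy+r(x)$, with
$ac\ne0$ and $\deg r\le2$.

The first equation says that $\alpha t=g(1,s)$. Multiply the second by
$\alpha^2\beta$ and put $\eta=\alpha\beta w$. We obtain
\[ \Phi':\quad \eta^2+\ell\bigl(\alpha,\alpha s,g(1,s)\bigr)\,\eta
   =\beta\,q\bigl(\alpha,\alpha s,g(1,s)\bigr). \]
This is an integral model of degree $2$. It is the minimal equation of $\eta$ over
$K(s)=K(x)$, so it is the transform of $\Phi$ by the $K$-equivalence
$(x,y)\mapsto(s,\eta)$. Finally, \eqref{eq:shape} has
$J_{12}=\alpha x_1(2\beta x_4+\ell)$, and so
\[ \omega_{\Phi'}=\frac{ds}{2\eta+\alpha\,\ell(1,s,t)}
   =\frac{ds}{J_{12}(1,s,t,w)}=\omega_\Psi=\omega. \]
Thus $u(\Phi')=1$, as required.
\end{proof}

\subsection{Minimisation over global fields}\label{sec:global}

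\begin{proof}[Proof of Theorem~\ref{thm:global}]
We first recall why the covering $\CC$ has a model of degree $n$ (see \cite{Ca}).
An isomorphism of coverings $\CC\cong E$ over $\overline K$ carries $n\cdot0_E$ to a
Galois invariant divisor class on $\CC$. This class defines a morphism from $\CC$ to
a Severi--Brauer variety. That variety has points everywhere locally, and so is
$\PP^{n-1}$. Riemann--Roch then gives a non-singular model $\Phi$ of degree $n$ over
$K$ \cite[\S3]{Fi2}.

Since $K$ has class number one, its ring of integers $R$ is a principal ideal
domain, and the Jacobian $E$ of $\CC$ has a global minimal Weierstrass equation $W$
\cite[Chapter VIII, Corollary 8.3]{Sil}. By local solubility, $\CC$ has an
unramified point at every prime of $R$. Now apply Theorem~\ref{thm:min}.
\end{proof}

\section{An example}\label{sec:example}

Take $R=\Z$ and $F=x_1^3+x_2^3+9x_3^3$, which has discriminant $-3^{17}$. The
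Jacobian has minimal equation $Y^2+Y=X^3-1$, of discriminant $-3^5$, and it
parametrises the cubic by
\[ \xi=(Y+2,\ 1-Y,\ -X). \]
These polynomials are dependent mod $3$, since $\xi_1+\xi_2=3$. One move (a), namely
$x_2\leftarrow3x_2-x_1$, turns $\xi$ into $(Y+2,1,-X)$, whose entries are
independent mod $3$. The new cubic is divisible by $9$, and two moves (b) give
\[ x_1^2x_2-3x_1x_2^2+3x_2^3+x_3^3. \]
The three moves together have determinant $1/3$, so this model has discriminant
$-3^5$.

\end{document}
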